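# Stretched-Exponential Localization Length with Correlated Hopping Disorder in a Quasiperiodic Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Momentum-space lattices allow hopping disorder with a tunable correlation length $\xi$ to be added to the Aubry–André (AA) chain. A recent experiment found that correlations enhance spreading, and the accompanying numerics showed a localization length $\xi_{\rm loc}$ that rises quickly with $\xi$. We determine the law of this rise for the disorder ensemble of that experiment. For every nonzero potential strength in the extended phase and almost every energy of the clean spectrum, we prove that $\ln\xi_{\rm loc}$ grows as $\xi^{1/3}$, with upper and lower bounds that match up to powers of $\ln\xi$. The result also covers a range of extended states of the generalized AA model, and the amplitude of the unsmoothed disorder need not be small. Uncorrelated disorder of the same width gives only $\xi_{\rm loc}\propto\xi$. The law differs from that of a chain without the potential, where $\ln\xi_{\rm loc}$ grows at least linearly, and from the Born approximation, which gives an exponent of at least $2/3$. The mechanism is reflection from rare smooth fluctuations that tune the wave into a high-order quasiperiodic resonance.

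## I. Introduction

Weak uncorrelated disorder localizes waves in one dimension [1], whereas the quasiperiodic AA chain keeps extended states up to a critical potential strength [2]. Its generalized (GAA) version has an exact mobility edge [3,4] and has been realized in a momentum-space lattice [5].

Sunil *et al.* [6] recently added programmable hopping disorder to this platform, following numerical work on the uncorrelated case [7]. On 21 sites they observed that Gaussian smoothing of the disorder enhances spreading, even at equal disorder width. Their transmission calculations for longer chains show that $\xi_{\rm loc}$ increases sharply with the smoothing length $\xi$. They give no law for this increase.

The existing theory that we know of does not supply one. Positivity of the Lyapunov exponent and localization have been proved for independent randomness on quasiperiodic or arbitrary backgrounds, and for potentials with finite-range dependence [8,9]. These theorems do not give the dependence on $\xi$. Correlated disorder is usually treated in the Born approximation [10], whose limitations for smooth disorder on a uniform background are discussed in Ref. [11]. Fedotov and Klopp obtained Lyapunov exponents for slow *periodic* modulations of a *periodic* background [12]. Here the modulation is random and the resonances of the background are dense.

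We prove that $\xi_{\rm loc}=\exp(\xi^{1/3+o(1)})$. The harder half is to show that an exponentially small reflection cannot cancel. The proof adapts several known ideas: averaging with exponentially small error [13], analytic continuation of reflectionless solutions as in Kotani theory [14], Puig's duality argument for open gaps [15], entropy bounds on Lyapunov exponents [16], and Remez-type estimates for log-concave measures [17]. The work is entirely analytical.

Section II defines the model and explains the exponent heuristically. Section III constructs waves that follow a slowly varying hopping profile. Section IV states the theorem, proves the lower bound on $\xi_{\rm loc}$, and compares it with uncorrelated disorder. We conclude in Sec. V. The appendices prove the upper bound and two auxiliary statements.

## II. Model

We consider the infinite chain

$$
(H\psi)_n=t_n\psi_{n+1}+t_{n-1}\psi_{n-1}+\mu(\theta_n)\psi_n,\qquad 
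\mu(\theta)=\frac{\lambda\cos\theta}{1-\alpha\cos\theta},\tag{1}
$$

where $|\alpha|<1$, $\theta_n=\phi+n\omega$ and $\omega=2\pi\beta$. Let $|x|_{\mathbb T}$ be the distance from $x$ to $2\pi\mathbb Z$. We assume $|k\omega|_{\mathbb T}\ge c/|k|$ for $k\neq0$, which holds for $\beta=(\sqrt5-1)/2$. The points $k\omega$ with $1\le k\le M$ are then $C/M$-dense on the circle.

The disorder is the infinite-chain version of that in Ref. [6]:

$$
t_n=1+f(n),\qquad f(x)=\sum_j w(x-j)\eta_j,\qquad 
w(x)=\frac{e^{-x^2/2\xi^2}}{\sum_j e^{-j^2/2\xi^2}}.\tag{2}
$$

The $\eta_j$ are independent and uniform on $[-\sigma,\sigma]$, with $0<\sigma\le1$ fixed. The variance of $t_n$ is $\Sigma_\xi^2\simeq\sigma^2/(6\sqrt\pi\,\xi)$.

At energy $E$, the vector $(\psi_n,t_{n-1}\psi_{n-1})$ is propagated by

$$
A_n=\begin{pmatrix}1/t_n&0\\0&t_n\end{pmatrix}\begin{pmatrix}E-\mu(\theta_n)&-1\\1&0\end{pmatrix}.
$$

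We define

$$
\gamma=\lim_{L\to\infty}\frac1L\langle\ln\|A_{L-1}\cdots A_0\|\rangle,\qquad \xi_{\rm loc}=\frac1{2\gamma},\tag{3}
$$

where $\langle\cdot\rangle$ is the disorder average. The typical transmission then decays as $e^{-L/\xi_{\rm loc}}$, as in Ref. [6]. All our bounds hold for both the lower and the upper limit in Eq. (3).

Let $\mathcal E$ be the set of energies where the clean chain ($t_n=1$) has $\gamma=0$. For $\alpha=0$ and $|\lambda|<2$ this is the whole spectrum [18]. For $\alpha\ne0$ it contains the spectrum on the extended side of the mobility edge [4].

We call $E$ *regular* if the clean chain has Bloch waves $\psi_n=e^{iqn}u(\theta_n)$, with $q$ real and $u\not\equiv0$ analytic and $2\pi$-periodic, that satisfy two conditions. The first is

$$
|4q+k\omega|_{\mathbb T}\ge\frac{c}{(1+|k|)\ln^2(2+|k|)}\qquad(k\in\mathbb Z),\tag{4}
$$

which implies the same bound for $|2q+k\omega|_{\mathbb T}$.

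For the second, put $u_-(\theta)=e^{-iq}u(\theta-\omega)$. The current $\mathcal J={\rm Im}(uu_-^*)$ is constant. It is nonzero, since otherwise $u/u^*$ would be an eigenfunction of the shift by $\omega$ with eigenvalue $e^{-2iq}$, contradicting Eq. (4). Set

$$
\kappa(\theta)={\rm Re}(uu_-^*)/\mathcal J,\qquad g(\theta)=-iuu_-/\mathcal J,\qquad |g|^2=1+\kappa^2 .
$$

The second condition is $\bar\kappa\ne0$, where the bar denotes the average over $\theta$. Appendix C shows that almost every $E\in\mathcal E$ is regular.

From now on $E$ is regular, $\xi$ is large and $\Lambda=\ln\xi$. Constants $c,C>0$ may depend on $E,\lambda,\alpha,\beta,\sigma$, but not on $\xi$ or $\phi$. We omit integer parts.

The following heuristic explains the exponent and is not used in the proofs. Shifting the hopping by $\delta$ shifts $q$ by about $\bar\kappa\delta$. This reaches a resonance $2q+m\omega\in2\pi\mathbb Z$ of order $m\sim1/\delta$, which reflects with probability of order $e^{-cm}$. Such a shift occurs with probability of order $e^{-c\delta^2\xi}$. The product is largest at $m\sim\xi^{1/3}$.

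## III. Construction of adiabatic Bloch waves

Let $B(\theta)$ have columns $(u,u_-)^T$ and $(u^*,u_-^*)^T$. In this bounded frame, the transfer matrix for hopping $1+f$ is $U=B(\theta+\omega)^{-1}AB(\theta)$, or explicitly

$$
U(\theta,f)=\exp\left[\ln(1+f)\begin{pmatrix}i\kappa&g^*\\ g&-i\kappa\end{pmatrix}(\theta+\omega)\right]\begin{pmatrix}e^{iq}&0\\0&e^{-iq}\end{pmatrix}.\tag{5}
$$

For real arguments $U\in SU(1,1)$. It acts on the ratio $\zeta$ of the second to the first component by a Möbius map $\mathcal M$, and we can write

$$
\mathcal M(\theta,f,\zeta)=e^{-2iq}\zeta+fQ,\qquad U_{11}+U_{12}\zeta=e^{iq+f\Gamma},\qquad \partial_\zeta\mathcal M=e^{-2iq-2f\Gamma}.\tag{6}
$$

For some $h>0$, the functions $Q(\theta,f,\zeta)$ and $\Gamma(\theta,f,\zeta)$ are analytic and bounded for $|{\rm Im}\,\theta|\le2h$, $|f|\le c$, $|\zeta|\le2$. Also $\Gamma(\theta,0,0)=i\kappa(\theta+\omega)$.

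For $\xi^{1/4}\le N\le\xi^{2/5}$, put $\delta_N=1/(N\Lambda^3)$ and $R_N=2N/\delta_N\le\xi/2$.

**Lemma 1.** *There is a function $Z_N(\theta,x)$, given by a fixed analytic expression in $\theta$ and $f(x),\dots,f(x+N)$, with the following property. If $f$ is analytic and $|f|\le\varepsilon\le10\delta_N$ on the disc of radius $R_N$ about $x$, then*

$$
|Z_N(\theta,x)|,\ |Z_N(\theta,x+1)|\le C\varepsilon/(\Lambda\delta_N)\qquad(|{\rm Im}\,\theta|\le h),\tag{7}
$$

$$
|Z_N(\theta+\omega,x+1)-\mathcal M(\theta,f(x),Z_N(\theta,x))|\le Ce^{-cN}\qquad(\theta\text{ real}).\tag{8}
$$

*Proof.* For $Y=\sum_kY_k(x')e^{ik\theta}$ let $\|Y\|_j=\sum_ke^{h|k|}\sup|Y_k|$, with the supremum over $|x'-x|\le R_N-j/\delta_N$. These norms are submultiplicative. Define

$$
\mathcal LY=Y(\theta+\omega,x')-e^{-2iq}Y(\theta,x'),\qquad \nabla Y=Y(\theta+\omega,x'+1)-Y(\theta+\omega,x'),
$$

and let $\Pi$ project on the modes $|k|\le N$. Starting from $Z^{(0)}=0$, iterate

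$$
Z^{(j+1)}=\mathcal L^{-1}\Pi\,[fQ(\theta,f,Z^{(j)})-\nabla Z^{(j)}].
$$

By Eq. (4), $\|\mathcal L^{-1}\Pi\|\le CN\Lambda^2=C/(\Lambda\delta_N)$. Cauchy's estimate gives $\|\nabla Y\|_{j+1}\le2\delta_N\|Y\|_j$. Expanding $Q$ in powers of $f$ and $\zeta$ shows that $Y\mapsto fQ(\theta,f,Y)$ has size and Lipschitz constant at most $C\varepsilon$ on $\|Y\|_j\le1$.

Hence $\|Z^{(1)}\|_1\le C\varepsilon/(\Lambda\delta_N)$, and successive differences shrink by a factor $C/\Lambda\le1/2$. Take $Z_N=Z^{(N)}$, which gives Eq. (7). The residual in Eq. (8) equals

$$
\mathcal L(Z^{(N)}-Z^{(N+1)})-(1-\Pi)[fQ-\nabla Z^{(N)}].
$$

For real $\theta$ this is $O(2^{-N}+e^{-hN})$. ∎

Suppose that $f$ is real on the real axis and that the hypothesis holds at every site of an interval $I$. Write $Z_n=Z_N(\theta_n,n)$, and let $D_n\in SU(1,1)$ be the boost taking $0$ to $Z_n$. The matrix $D_{n+1}^{-1}U_nD_n$ moves $0$ by $O(e^{-cN})$, so its norm is $1+O(e^{-cN})$. Every partial product over $I$ therefore satisfies

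$$
\|U_{n'}\cdots U_n\|\le C\exp(C|I|e^{-cN}).\tag{9}
$$

### Scattering from a single bump

Fix the scales

$$
N_0=\xi^{1/3},\quad N_1=N_0\Lambda^7,\quad \delta_0=\delta_{N_0},\quad\delta_1=\delta_{N_1},\quad W=\xi\sqrt{N_1}.
$$

We call a quantity *negligible* if it is $O(e^{-cN_1})$. Consider the profile

$$
f(x)=ae^{-yx^2},\qquad \frac1{8\xi^2}\le y\le\frac1{4\xi^2},\tag{10}
$$

on the sites $-W\le n<W$, with real phase $\theta$ at the origin. Let $\zeta_n^\to$ and $\zeta_n^\leftarrow$ be the orbits of $\mathcal M$ fixed by $\zeta^\to_{-W}=0$ and $\zeta^\leftarrow_W=0$. The reflection amplitude is $r(\theta,a,y)=\zeta_W^\to$.

**Lemma 2.** *Let $N\in\{N_0,N_1\}$, and let $a$ be complex with $|a|\le\delta_N$. If $\bar\kappa\,{\rm Im}\,a\le0$, then $\zeta_n^\to=Z_n+O(e^{-cN})$ for all $|n|\le W$. If $\bar\kappa\,{\rm Im}\,a\ge0$, the same holds for $\zeta_n^\leftarrow$.*

*Proof.* Lemma 1 applies for $|a|\le2\delta_N$. For a subinterval $I$ put

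$$
\Psi_I(a)=\sum_{n\in I}f(n)\Gamma(\theta_n,f(n),Z_n),\qquad\Phi_I=\sum_{n\in I}e^{-yn^2}.
$$

By Eq. (7), $\Gamma=i\kappa+O(1/\Lambda)$. The partial sums of $\kappa(\theta_n)-\bar\kappa$ are bounded, because $\kappa$ is analytic and $\omega$ is Diophantine. Summation by parts gives

$$
\Psi_I(a)=a\,[\,i\bar\kappa\Phi_I+O(\Phi_I/\Lambda+1)\,].\tag{11}
$$

By Cauchy's estimate, $\Psi_I'=i\bar\kappa\Phi_I+O(\Phi_I/\Lambda+1)$ for $|a|\le\delta_N$.

For real $a$, the identity $|U_{11}+U_{12}\zeta|^2(1-|\mathcal M|^2)=1-|\zeta|^2$ and Eq. (8) make ${\rm Re}\,\Psi_I$ a telescoping sum, so it is $O(1)$. Integrating $\Psi_I'$ vertically then gives ${\rm Re}\,\Psi_I\ge-C$ when $\bar\kappa\,{\rm Im}\,a\le0$. By Eq. (6), all products of consecutive factors $\partial_\zeta\mathcal M$ along $Z_n$ are bounded.

The deviation $e_n=\zeta^\to_n-Z_n$ starts negligible, by Eq. (7), and obeys

$$
e_{n+1}=\partial_\zeta\mathcal M\,e_n+O(|e_n|^2)+O(e^{-cN}).
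$$

Thus $|e_n|\le CW(e^{-cN}+\max_{n'<n}|e_{n'}|^2)$. Since $W$ is polynomial in $\xi$, induction proves the claim. In the other half-disc ${\rm Re}\,\Psi_I\le C$, and the same argument runs backwards. ∎

For real $a$, the whole bump acts as

$$
S(\zeta)=\frac{e^{i\Theta}\zeta+r}{1+r^*e^{i\Theta}\zeta}.\tag{12}
$$

Lemma 2 shows that $|r|\le Ce^{-cN_0}$ for $|a|\le\delta_0$, and that $r$ is negligible for $|a|\le\delta_1$. It also gives

$$
\Theta(a)-\Theta(0)=-2\,{\rm Im}\,\Psi_{[-W,W)}(a)+o(1).
$$

Since $\delta_1\xi\to\infty$, Eq. (11) and continuity provide an $a_1\in(0,\delta_1]$ with

$$
\Theta(a_1)-\Theta(0)=\pm\pi/2.\tag{13}
$$

## IV. Results

**Theorem.** *Let $E$ be regular and $0<\sigma\le1$. There are constants $c,C,\xi_0>0$ such that the following hold for all $\xi\ge\xi_0$ and every $\phi$.*

*(a) $\ln\xi_{\rm loc}\ge c\,\xi^{1/3}(\ln\xi)^{-2}$.*

*(b) If $|\lambda+\alpha E|>2|\alpha|$, then $\ln\xi_{\rm loc}\le C\,\xi^{1/3}(\ln\xi)^8$.*

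*In particular, for the AA chain with $0<|\lambda|<2$, at almost every energy of the clean spectrum,*

$$
\lim_{\xi\to\infty}\frac{\ln\ln\xi_{\rm loc}}{\ln\xi}=\frac13 .\tag{14}
$$

*Proof of (a).* On the complex disc $|x-n|\le\xi$ we have $\sum_j|w(x-j)|^2\le C/\xi$ and $|f'|\le C/\xi$. Hoeffding's inequality on a net of mesh $c\delta\xi$ gives

$$
\Pr\Big(\sup_{|x-n|\le\xi}|f(x)|>\delta\Big)\le C\delta^{-2}e^{-c\delta^2\xi}.\tag{15}
$$

The same bound holds if only a subset of the $\eta_j$ is kept in $f$.

Choose $N=\xi^{1/3}/\Lambda^2$, so that $\delta_N^2\xi=N$. Call $n$ *bad* if the event in Eq. (15) occurs with $\delta=\delta_N$. This has probability $p_{\rm bad}\le Ce^{-cN}$.

By Eq. (9), a maximal run $I$ of other sites contributes at most $C+C|I|e^{-cN}$ to the logarithm of the norm. There is at most one more run than there are bad sites. A bad site contributes at most $\ln(C/t_n)$. Jensen's inequality gives $\ln(1/t_n)\le-\sum_jw(n-j)\ln(1+\eta_j)$, so $\langle\ln^2t_n\rangle\le C$, even for $\sigma=1$. By the Cauchy–Schwarz inequality,

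$$
\gamma\le Ce^{-cN}+C\sqrt{p_{\rm bad}}\le Ce^{-cN}.\qquad∎
$$

Part (b) follows from two propositions, proved in Appendices A and B. Put $r_*=\exp(-N_0\Lambda^6)$.

**Proposition 1.** *If $|\lambda+\alpha E|>2|\alpha|$, some bump (10) with real $|a|\le\delta_0$ has $|r(\theta,a,y)|\ge r_*$ at some real $\theta$.*

**Proposition 2.** *If such a bump exists, then $\gamma\ge\exp(-CN_1\Lambda)$.*

We now make three comparisons.

*Uncorrelated disorder of equal width.* Replace Eq. (2) by independent uniform hoppings of mean one and variance $\Sigma_\xi^2$. The Pastur–Figotin calculation [19], carried out in Appendix D, gives

$$
\xi_{\rm loc}^{\rm unc}=\frac{6\sqrt\pi\,\xi}{\sigma^2\,\overline{|g|^2}}\,[1+o(1)].\tag{16}
$$

Under the hypothesis of (b), correlations therefore increase the localization length at equal width by a factor $\exp(\xi^{1/3+o(1)})$. This proves and quantifies, for long chains and large $\xi$, the enhancement reported in Ref. [6].

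*No quasiperiodic potential.* For $\lambda=0$ and $|E|<2$, nothing depends on $\theta$ and $\mathcal L^{-1}$ is bounded. Lemma 1 then holds with $\delta_N$ replaced by a small constant and $N=c\xi$, and the proof of (a) gives $\ln\xi_{\rm loc}\ge c\xi$. An arbitrarily weak AA potential thus changes the growth law.

*Born approximation.* Let $g_k$ be the Fourier coefficients of $g$, and let $\mathcal S(p)\le Ce^{-\xi^2|p|_{\mathbb T}^2}$ be the power spectrum of $f$. The Born expression [10] on this background is

$$
\gamma_{\rm Born}=\tfrac12\sum_k|g_k|^2\,\mathcal S(2q+k\omega).
$$

Split the sum at $|k|=\xi^{2/3}\Lambda^{-4/3}$, and use Eq. (4) and $|g_k|\le Ce^{-h|k|}$. This gives $\gamma_{\rm Born}\le\exp(-c\,\xi^{2/3}\Lambda^{-4/3})$. By (b), the Born approximation overestimates $\xi_{\rm loc}$ by a stretched-exponential factor, even though $\Sigma_\xi\to0$.

## V. Conclusions

We have shown that Gaussian-smoothed hopping disorder gives the extended AA phase a finite localization length $\exp(\xi^{1/3+o(1)})$. The exponent is the same for every $0<|\lambda|<2$, every $0<\sigma\le1$, every phase and almost every energy. Correlations suppress backscattering strongly, but the dense resonances of the background limit the suppression.

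The theorem is asymptotic and concerns transmission at fixed energy. We have not evaluated its constants, so it makes no quantitative prediction for the 21-site, $\xi\le4$ wavepacket data of Ref. [6]. The sharp power of $\ln\xi$ remains open, as does part (b) for GAA energies with $|\lambda+\alpha E|\le2|\alpha|$.

## Appendix A: Lower bound on the reflection amplitude

**Lemma 3.** *Let $F$ be analytic with $|F|\le M_1$ on $|s|\le R$, where $R\ge e^2$. If $|F|\le M_0\le M_1$ on $[\frac12,1]$, then $|F(0)|\le M_0(M_1/M_0)^{2/\ln R}$.*

*Proof.* The Green function $G$ of the segment, with pole at infinity, has $G(0)=\ln(3+\sqrt8)<2$ and $G\ge\ln R$ on $|s|=R$. Apply the maximum principle to $\ln(|F|/M_0)-G\ln(M_1/M_0)/\ln R$. ∎

To prove Proposition 1, suppose that $|r|<r_*$ for all real $\theta$, all real $|a|\le\delta_0$ and all $y$ in Eq. (10). We will construct an approximate Bloch wave for *constant* hopping at an exact resonance, and then show that it cannot exist. Put $J=N_0\Lambda^5$.

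**Step 1: Taylor coefficients.** Write $Z_{N_1}(\theta,0)=\sum_{j\ge1}z_j(\theta,y)a^j$. Lemma 1 also applies for complex $y$, and gives

$$
|z_j|\le\delta_1^{-j}\qquad\text{for }|y|\le R_{N_1}^{-2},\quad|{\rm Im}\,\theta|\le h.\tag{A1}
$$

Now take $\theta$ real and $y$ as in Eq. (10), and express $z_j$ as a Cauchy integral over $|a|=\delta_1$. By Lemma 2 with $N=N_1$, we may replace $Z_{N_1}$ by $\zeta_0^\to$ on one semicircle and by $\zeta_0^\leftarrow$ on the other, with negligible error.

By Lemma 2 with $N=N_0$, these two functions are analytic and bounded by one on the respective half-discs of radius $\delta_0$. Push both semicircles out to that radius. This leaves integrals of $\zeta_0^\to-\zeta_0^\leftarrow$ along the real axis.

For real $a$, the product over $[0,W)$ maps $(\zeta^\to_0,\zeta^\leftarrow_0)$ to $(r,0)$ and preserves $|\zeta-\zeta'|/|1-\zeta^*\zeta'|$. Hence $|\zeta_0^\to-\zeta_0^\leftarrow|\le2r_*$, and

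$$
|z_j|\le\delta_0^{-j}+C\delta_1^{-j}(r_*+e^{-cN_1})\le2\delta_0^{-j}\qquad(j\le J).\tag{A2}
$$

The last step uses $\delta_0/\delta_1=\Lambda^7$ and $r_*=e^{-J\Lambda}$.

**Step 2: Continuation to constant hopping.** Apply Lemma 3 to Eqs. (A1) and (A2), with $s=4\xi^2y$ and $R=\xi^{1/2}$. Then apply the three-lines theorem in $\theta$. The two steps lose at most a factor $(\Lambda^7)^{5j/\Lambda}\le2^j$, so

$$
|z_j(\theta,0)|\le2(2/\delta_0)^j\qquad(j\le J,\ |{\rm Im}\,\theta|\le h/\Lambda).
$$

The polynomial $P(\theta)=\sum_{j\le J}z_j(\theta,0)a^j$ therefore obeys $|P|\le6|a|/\delta_0$ on this strip when $|a|\le\delta_0/8$.

At $y=0$ the profile is $f\equiv a$, and $Z_{N_1}$ is independent of $x$. For real $\theta$, the residual $P(\theta+\omega)-\mathcal M(\theta,a,P(\theta))$ is analytic and bounded for $|a|\le\delta_0/8$. Up to order $J$, its Taylor coefficients equal those of the residual in Eq. (8), which are $O(\delta_1^{-j}e^{-cN_1})$. Summing low and high orders separately gives

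$$
P(\theta+\omega)-\mathcal M(\theta,a,P(\theta))=O(2^{-J})\qquad(|a|\le\delta_0/16).\tag{A3}
$$

**Step 3: A resonant Bloch wave.** Restrict to $|a|\le\delta_0/\Lambda$, so that $P=O(1/\Lambda)$. Solve

$$
a\Gamma(\theta,a,P(\theta))=i(\tilde q-q)+\tau(\theta+\omega)-\tau(\theta)
$$

by Fourier series. On the real axis, $|\tau|\le C|a|\sum_k|k|e^{-h|k|/\Lambda}\le C|a|\Lambda^2$. The constant $\tilde q$ is analytic in $a$, with $\tilde q=q+\bar\kappa a[1+O(1/\Lambda)]$.

By Eqs. (6) and (A3), the transfer matrix with $t=1+a$ maps $\mathbf V(\theta)=e^{\tau}B\,(1,P)^T$ to $e^{i\tilde q}\mathbf V(\theta+\omega)+O(2^{-J})$. The first component $\tilde u=e^\tau(u+Pu^*)$ thus satisfies

$$
t[e^{i\tilde q}\tilde u(\theta+\omega)+e^{-i\tilde q}\tilde u(\theta-\omega)]+[\mu(\theta)-E]\tilde u(\theta)=O(2^{-J}),\tag{A4}
$$

and $\tilde u\to u$ uniformly as $\xi\to\infty$.

By Rouché's theorem, $\tilde q$ takes every value within $|\bar\kappa|\delta_0/(2\Lambda)$ of $q$. By the density of the points $m\omega$, we can choose $a$, possibly complex, and an integer $m$ with

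$$
2\tilde q+m\omega\in2\pi\mathbb Z,\qquad1\le m\le C\Lambda/\delta_0=CN_0\Lambda^4.\tag{A5}
$$

Equation (4) forces $m\to\infty$ as $\xi\to\infty$.

**Step 4: Duality.** This step is a quantitative form of Puig's argument [15]. Put

$$
\epsilon_k=2t\cos(\tilde q+k\omega)-E,\qquad\chi_k=(\lambda-\alpha\epsilon_k)\tilde u_k,
$$

where $\tilde u_k$ are the Fourier coefficients of $\tilde u$. Since $|\lambda+\alpha E|>2|\alpha|$, $\tilde q$ is real and $t\to1$, we have $c\le|\lambda-\alpha\epsilon_k|\le C$. Multiplying Eq. (A4) by $1-\alpha\cos\theta$ and taking Fourier coefficients gives

$$
\chi_{k+1}+\chi_{k-1}+\frac{2\epsilon_k}{\lambda-\alpha\epsilon_k}\chi_k=e_k,\qquad\|e\|_2\le C2^{-J}.\tag{A6}
$$

By Eq. (A5), $\epsilon_{m-k}=\epsilon_k$. Hence $\chi'_k=\chi_{m-k}$ solves the same equation with error $e_{m-k}$. The Wronskian $\chi_k\chi'_{k+1}-\chi_{k+1}\chi'_k$ vanishes at infinity and has increments $\chi_ke_{m-k}-\chi'_ke_k$. It is therefore $O(2^{-J})$ everywhere.

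Fix $k_0$ with $u_{k_0}\ne0$, so that $|\chi_{k_0}|\ge c$. The combination $\chi'_k-(\chi'_{k_0}/\chi_{k_0})\chi_k$ vanishes at $k_0$ and is $O(2^{-J})$ at $k_0+1$. Propagating it to $k=m-k_0$ with Eq. (A6) yields

$$
|\chi_{k_0}^2-\chi_{m-k_0}^2|\le C^m2^{-J}.
$$

The right side tends to zero because $m/J=O(1/\Lambda)$. The left side does not, since $\tilde u\to u$ and $m\to\infty$ imply $\chi_{m-k_0}\to0$. This contradiction proves Proposition 1. ∎

## Appendix B: From a single bump to the localization length

A random profile never equals a prescribed bump. The next lemma bounds the cost of contracting the disorder towards one.

**Lemma 4.** *Let $X$ be uniform on a cube $[-\sigma,\sigma]^n$, and let $\mathbf Y(X)$ be a linear map onto $\mathbb R^d$. Let $|v_j|\le\sigma/3$ for all $j$, and put $\mathbf Y_*=\mathbf Y(v)$. For $0<s\le1$, the density of $\mathbf Y_*+s(\mathbf Y-\mathbf Y_*)$ is at most $s^{-d}e^{\mathcal A}$ times the density $\rho$ of $\mathbf Y$, where $\mathcal A=6\|v\|_2^2/\sigma^2+2d+5$.*

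*Proof.* The density $\rho$ is even and log-concave, so it is largest at $0$. The set $\mathcal C=\{\rho\ge e^{-\mathcal A}\rho(0)\}$ is convex, and

$$
\Pr(\mathbf Y\notin\mathcal C)\le e^{-\mathcal A/2}\!\int\!\sqrt{\rho(0)\rho(\mathbf x)}\,d\mathbf x\le e^{-\mathcal A/2}\!\int\!\rho(\mathbf x/2)\,d\mathbf x=2^de^{-\mathcal A/2}.
$$

If $\mathbf Y_*\notin\mathcal C$, some open half-space with $\mathbf Y_*$ on its boundary misses $\mathcal C$. Reweight the law of $X$ by $\prod_j(1+3v_jX_j/\sigma^2)$. The new law is log-concave with mean $v$, so it gives this half-space probability at least $1/e$ (Grünbaum's inequality [20]).

The weight has second moment at most $e^{3\|v\|_2^2/\sigma^2}$. By the Cauchy–Schwarz inequality, the original probability of the half-space is at least $e^{-2-3\|v\|_2^2/\sigma^2}$. This exceeds $2^de^{-\mathcal A/2}$, a contradiction. Hence $\mathbf Y_*\in\mathcal C$, and

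$$
\rho((1-s)\mathbf Y_*+s\mathbf x)\ge\rho(\mathbf Y_*)^{1-s}\rho(\mathbf x)^s\ge e^{-\mathcal A}\rho(\mathbf x).
$$

This is the claim. ∎

We now prove Proposition 2.

**Step 1: Entropy bound.** Put $\ell=\xi^5$. Divide $[0,2\ell K)$ into $K$ blocks of length $2\ell$, with centers $n_b=(2b-1)\ell$ and transfer matrices $T_b$ in the Bloch frame. Let $X_b=(\eta_j:|j-n_b|\le2W)$. Let $\mathcal O$ denote all remaining $\eta_j$, and $f_{\rm out}$ their contribution to $f$.

Take $\zeta_0$ uniform on the unit circle and independent of the disorder, and set $\zeta_b=T_b\zeta_{b-1}$. Given the disorder, $\zeta_K$ has density at most $\|T_K\cdots T_1\|^2$ relative to the uniform law. The chain rule for mutual information then gives

$$
2\langle\ln\|T_K\cdots T_1\|\rangle\ge I(\zeta_K;X_1,\dots,X_K\mid\mathcal O)=\sum_bI(\zeta_K;X_b\mid\mathcal O,X_{>b}).\tag{B1}
$$

Every term is nonnegative. Call $\mathcal O$ *good* for block $b$ if:

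1. $|f_{\rm out}|\le\delta_0$ within complex distance $\xi$ of every site of the block;
2. $1+\eta_j\ge\exp(-\xi-|j-n_b|^{1/2})$ for every $\eta_j$ in $\mathcal O$.

By Eq. (15) and a union bound, this has probability at least $1/2$. Fix $b$, a good $\mathcal O$, and $X_{>b}$.

**Step 2: Isolating one block.** Every site lies within $2W+1$ of an index in $\mathcal O$. Condition 2 therefore gives $t_n\ge\exp(-3\xi-|n-n_b|^{1/2})$, whatever the values of the $X_{b'}$. Products of transfer matrices within distance $D\ge\ell$ of $n_b$ thus have norm at most $e^{CD^{3/2}}$.

We make three replacements:

- To the right of block $b$, set $X_{\le b}$ to zero.
- To its left, set $X_b$ to zero.
- Inside it, set all $X_{b'}$ with $b'\ne b$ to zero.

Outside the block, a hopping at distance $D$ from $n_b$ changes by at most $e^{-D^2/4\xi^2}$. Inside, the change is at most $e^{-\ell^2/4\xi^2}$.

Let $T_>$ and $T_<$ be the products to the right and left of the block, and mark modified products by a circle. Telescoping shows that $(T_>^\circ)^{-1}T_>$ and $T_<(T_<^\circ)^{-1}$ differ from the identity by at most

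$$
C\sum_{D\ge\ell}e^{CD^{3/2}-D^2/4\xi^2}\le e^{-c\xi^8}.
$$

This is small enough to absorb the amplification $e^{C\ell^{3/2}}$ by the block itself. Therefore

$$
(T_>^\circ)^{-1}\zeta_K=T(f_{\rm out}+f_{\rm in})\,\zeta'+O(e^{-\xi}).\tag{B2}
$$

Here $T(f)$ is the block matrix for the profile $f$, and $f_{\rm in}$ is the contribution of $X_b$. The matrix $T_>^\circ$ is fixed by the conditioning. The point $\zeta'=T_<^\circ\zeta_0$ is independent of $X_b$; call its conditional law $\nu$.

Shift the origin to $n_b$. Let $T_L$ and $T_R$ be the products for the profile $f_{\rm out}$ over $[-\ell,-W)$ and $[W,\ell)$. They are bounded, by Eq. (9). Define

$$
F_p(f)=\int[T_R^{-1}T(f)\zeta]^p\,d\nu(\zeta),\qquad 
\mathcal V=\sum_{p=1,2}{\rm Var}_{X_b}\,F_p(f_{\rm out}+f_{\rm in}),
$$

where matrices act as Möbius maps. Let $\langle F_p\rangle$ be the mean over $X_b$.

Pinsker's inequality says that the squared difference of the means of a function bounded by one is at most twice the relative entropy. Apply it to the $p$th power of $T_R^{-1}(T_>^\circ)^{-1}\zeta_K$ and use Eq. (B2). The conditional mutual information of $\zeta_K$ and $X_b$ is then at least

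$$
\mathcal V/8-O(e^{-\xi}).\tag{B3}
$$

**Step 3: Reduction to few variables.** Put $\varphi_k(s)=e^{-s^2/2}s^k/\sqrt{k!}$. For real $x$,

$$
w(x-j)=w(0)\sum_{k\ge0}\varphi_k(x/\xi)\varphi_k(j/\xi),\qquad\sum_k\varphi_k^2=1.
$$

Take $d=40N_1$. For $|j|\le2W$, the sum $\sum_{k\ge d}\varphi_k(j/\xi)^2$ is a tail of a Poisson law with mean at most $4N_1$, so it is at most $e^{-d}$.

Up to a uniformly negligible error, $f_{\rm in}$ is therefore a linear function $\tilde f(\mathbf Y)$ of the variables

$$
Y_k=\sum_{|j|\le2W}\varphi_k(j/\xi)\eta_j,\qquad0\le k<d .
$$

This map is onto $\mathbb R^d$, by the Vandermonde determinant.

For any bump (10) with real $|a|\le\delta_0$, set $\varrho^2=1/(2y)-\xi^2\in[\xi^2,3\xi^2]$ and

$$
v_j=a(2y\varrho^2)^{-1/2}e^{-j^2/2\varrho^2},\qquad|j|\le2W.
$$

Gaussian convolution and Poisson summation show that $X_b=v$ produces this bump up to a negligible error. Also $|v_j|\le\sigma/3$ and $\|v\|_2^2\le C\delta_0^2\xi\le CN_0$. Lemma 4 thus applies with $\mathcal A\le CN_1$.

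**Step 4: Extrapolation to the bump.** Let $f_0=f_{\rm out}+ae^{-yx^2}$. All its partial products in the block are bounded, by Eq. (9). Hence $F_p$ is analytic, bounded and Lipschitz on the complex ball $\sum_n|f(n)-f_0(n)|\le c$. It follows that

$$
G(s)=F_p\big(f_0+s[\tilde f(\mathbf Y)-\tilde f(\mathbf Y_*)]\big)-\langle F_p\rangle
$$

is analytic and bounded for $|s|\le e^4s_0$, where $s_0=c/\ell$.

For $s\in[s_0/2,s_0]$, reweight the law of $X_b$ by the function of $\mathbf Y$ that gives $\mathbf Y$ the contracted law of Lemma 4. The weight is at most $(2/s_0)^de^{\mathcal A}\le e^{CN_1\Lambda}$. On its support, $f_{\rm out}+f_{\rm in}$ differs negligibly from the profile appearing in $G(s)$. Therefore

$$
\langle|G(s)|^2\rangle\le\varepsilon^2:=e^{CN_1\Lambda}\,\mathcal V+Ce^{-cN_1}.\tag{B4}
$$

For some value of $\mathbf Y$, the average of $|G|^2$ over $[s_0/2,s_0]$ is at most $\varepsilon^2$. Since $|G'|\le C/s_0$ there, $|G|\le C\varepsilon^{2/3}$ on the whole segment. Lemma 3 with $R=e^4$ then gives $|G(0)|\le C\varepsilon^{1/3}$.

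The profile $f_{\rm out}$ is negligible on $[-W,W)$, and the bump is negligible outside it. So $T(f_0)=T_RST_L$ up to a negligible error. Let $\nu'$ be the image of $\nu$ under $T_L$. We have shown that, for *every* bump (10) with real $|a|\le\delta_0$,

$$
\int S(\zeta)^p\,d\nu'(\zeta)=\langle F_p\rangle+O(\varepsilon^{1/3}),\qquad p=1,2.\tag{B5}
$$

**Step 5: Conclusion.** Compare Eq. (B5) at $a=0$ and at the value $a_1$ of Eq. (13). Up to a negligible error, these two maps are rotations whose angles differ by $\pm\pi/2$. The first two moments of $\nu'$, and hence $\langle F_1\rangle$, must be $O(\varepsilon^{1/3})$.

For a general bump, Eq. (12) gives

$$
S(\zeta)=e^{i\Theta}\zeta+r-r^*e^{2i\Theta}\zeta^2+O(|r|^2).
$$

Since $r=o(1)$, Eq. (B5) with $p=1$ implies $|r(\theta_{n_b},a,y)|\le C\varepsilon^{1/3}$.

Now use the bump of Proposition 1. Equation (9) gives $|\partial_\theta r|\le CW$, so $|r|\ge r_*/2$ on an arc of length $cr_*/W$. If $\theta_{n_b}$ lies in this arc, then $\varepsilon^2\ge cr_*^6\gg e^{-cN_1}$, and Eq. (B4) gives $\mathcal V\ge e^{-CN_1\Lambda}$.

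The phases $\theta_{n_b}$ are equidistributed for every $\phi$. Letting $K\to\infty$ in Eqs. (B1) and (B3) yields

$$
\gamma\ge\frac{c\,r_*}{\ell W}\left(e^{-CN_1\Lambda}-Ce^{-\xi}\right)\ge e^{-C'N_1\Lambda}.
$$

Since $N_1\Lambda=\xi^{1/3}\Lambda^8$, this proves Proposition 2 and part (b) of the theorem. ∎

## Appendix C: Almost every extended energy is regular

We use three published results.

1. For an analytic potential and a recurrent Diophantine frequency, which includes our $\beta$, the transfer matrix is analytically conjugate to a constant at almost every $E\in\mathcal E$ (Theorem A of Ref. [21]).
2. The integrated density of states $\mathcal N$ has $d\mathcal N/dE>0$ almost everywhere on $\mathcal E$ [22].
3. For each boundary condition, the modulus of the half-line Weyl function at $E+i\epsilon$ is comparable, with universal constants, to the ratio of the norms of the two fundamental solutions at $E$ on a suitable interval [23].

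The constant matrix in result 1 has eigenvalues $e^{\pm iq}$, with $q=\pm\pi\mathcal N(E)$ modulo $\pi$ and $\omega/2$. By the Borel–Cantelli lemma, Eq. (4) holds for almost every value of $\mathcal N$. By result 2, it holds for almost every $E\in\mathcal E$. An eigenvector of the constant matrix gives the Bloch wave. If the conjugacy has period $4\pi$, we take its periodic or antiperiodic part, and in the latter case shift $q$ by $\omega/2$.

It remains to prove $\bar\kappa\ne0$. Let $\mathcal G(z)$ be the $\phi$-average of the clean Green function between sites $-1$ and $0$. It is the Stieltjes transform of a finite signed measure.

At the energies just considered, all solutions are bounded uniformly in $\phi$. By result 3, the Weyl functions stay in a fixed compact subset of the upper half-plane as $\epsilon\downarrow0$. For almost every $E$, their limits exist for almost every $\phi$ and are invariant under the transfer matrix.

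In the Bloch frame, each limit gives a bounded function $\zeta$ or $1/\zeta$ that is multiplied by $e^{\mp2iq}$ under $\theta\to\theta+\omega$. Its Fourier coefficients vanish by Eq. (4). The limiting Weyl solutions are therefore $\psi$ and $\psi^*$. The Wronskian formula for the Green function and dominated convergence give

$$
\mathcal G(E+i0)=\tfrac12(1\pm i\bar\kappa).
$$

If $\bar\kappa$ vanished on a set of positive measure, the boundary uniqueness theorem for functions of bounded type would force $\mathcal G\equiv1/2$. This contradicts $\mathcal G(i\infty)=0$. ∎

## Appendix D: Uncorrelated disorder

Let the $t_n$ be independent and uniform, with mean one and variance $\Sigma^2\to0$. Put $s_n=\ln t_n$, so that $\langle s_n\rangle=O(\Sigma^2)$ and $\langle s_n^2\rangle=\Sigma^2+O(\Sigma^3)$.

Follow a real solution, for which $|\zeta_n|=1$, with $\zeta_0$ uniform on the circle. Its mean logarithmic growth differs from that of the matrix norm by $O(1)$. By Eq. (5), one step increases its logarithmic amplitude by

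$$
{\rm Re}\left[s_n\Xi_n+\tfrac12s_n^2(1-\Xi_n^2)\right]+O(\Sigma^3),\qquad\Xi_n=i\kappa(\theta_{n+1})+g^*(\theta_{n+1})e^{-2iq}\zeta_n .
$$

The variable $s_n$ is independent of $\zeta_n$, so $\langle\zeta_{n+1}^p\rangle=e^{-2ipq}\langle\zeta_n^p\rangle+O(\Sigma^2)$ for $p=1,2$. The average of $e^{ik\theta_n}\langle\zeta_n^p\rangle$ along the chain is thus $O(\Sigma^2/|k\omega-2pq|_{\mathbb T})$.

By Eq. (4) and analyticity, all terms containing $\zeta_n$ contribute $O(\Sigma^4)$. The remaining term gives

$$
\gamma=\tfrac12\Sigma^2\,\overline{(1+\kappa^2)}+O(\Sigma^3).
$$

Setting $\Sigma=\Sigma_\xi$ yields Eq. (16).
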